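\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}
\def\G{\Gamma}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\pr{\mathrm{pr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Complexity of conjugacy in 3-manifold groups]{Complexity of the conjugacy problem in groups of triangulated oriented 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of deciding whether two loops in a compact oriented 3-manifold are freely homotopic, when a triangulation of the manifold is part of the input. We show that this problem lies in the counting hierarchy, so that it can be solved in polynomial space, and that it is coNP-hard. It lies in coNP once one excludes the pairs of loops contained in a common $SOL$ summand. The hardness comes from such pairs, and occurs in every torus bundle with Anosov monodromy.
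\end{abstract}

\maketitle

\section*{\bf Introduction}

For the group of a manifold, Dehn's conjugacy problem asks whether two loops are freely homotopic. On a triangulated surface it is solved in linear time (\cite{LR}), while in dimension 4 it is unsolvable. In dimension 3, Pr\'eaux (\cite{Pr1}), building on Sela's work on knot groups (\cite{Se}), solved it for oriented geometrizable manifolds, hence, after Perelman, for all oriented ones. He treated the non-orientable case in \cite{Pr2}, and a second solution in the oriented case follows from conjugacy separability (\cite{HWZ}). The manifold may be taken as part of the input (cf. \cite{AFW}), but these solutions come with no estimate of their cost.

The estimates in the literature are of two sorts. Some fix the group: conjugacy is decided in polynomial time in a group hyperbolic relative to free abelian subgroups (\cite{Bu}), even for compressed words (\cite{HLS}, \cite{HR}). Others let the manifold vary and narrow the question: contractibility of a curve on the boundary is in NP (\cite{CLMP}), and several recognition problems are in coNP (\cite{La}, \cite{BS}). Fixing the group hides the cost of finding its geometry and of translating the loops into generators adapted to it. We bound this cost, and show that it cannot be neglected.\smallskip

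\noindent{\bf Main Theorem.} {\sl Consider the problem of deciding, given a triangulated compact oriented 3-manifold $M$ and two closed edge paths $u,v$, whether $u$ and $v$ are freely homotopic.
\begin{itemize}
\item[(i)] It lies in the counting hierarchy. In particular inputs of size $n$ are decided in space $n^{O(1)}$ and time $2^{n^{O(1)}}$.
\item[(ii)] It lies in coNP for manifolds with no prime summand modelled on $SOL$. More precisely, there is a polynomial time verifier which never accepts a homotopic pair, and which accepts a certificate of polynomial size for every other pair, except possibly when $u$ and $v$ are homotopic to essential loops in one $SOL$ summand.
\item[(iii)] It is coNP-hard, even on the triangulations of any one torus bundle with Anosov monodromy.
\end{itemize}}

The counting hierarchy is $\mathrm{CH}=\mathrm{PP}\cup\mathrm{PP}^{\mathrm{PP}}\cup\cdots\subset\mathrm{PSPACE}$. The theorem is unconditional, and the upper bounds hold also when $u,v$ are given by straight-line programs. By (iii), no algorithm runs in polynomial time unless $\mathrm P=\mathrm{NP}$. We do not know whether the whole problem is coNP-complete; the only obstacle is a divisibility question in the $SOL$ case (\S 7.2).

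To certify that $u$ and $v$ are not conjugate, we map $\pi_1(M)$ to a group in which one can compute. The verifier checks that the map is a homomorphism, and never needs to know that it is an isomorphism. In \S 1 and \S 2 we cut $M$ along normal spheres and tori, keeping the loops in compressed form. In \S 3 we reduce to the three problems in the pieces isolated in \cite{Pr1}. The main difficulty is to describe a piece briefly, in a way that can be checked. In \S 4 we define relative presentations whose hyperbolicity is tested in polynomial time; the test rests on Gromov's local-to-global principle (\cite{Gr}), as do the algorithms of Papasoglu and Dahmani (\cite{Pa}, \cite{Da}). In \S 5 and \S 6 we show that hyperbolic and Seifert pieces have such presentations, with universal constants, and that the homomorphism can be compressed. There we use a random variant of the canonical representatives of Rips and Sela (\cite{RS}, \cite{Da}), the compression of solutions of word equations due to Plandowski and Rytter (\cite{PR}), and a degree argument. The other geometries are treated in \S 7. The lower bound (\S 8) adapts Plaisted's encoding of satisfiability by roots of unity (\cite{Pl}).

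\section{\bf Reducing the problem}

\subsection{Sizes}
A number is {\it bounded} if it is at most a universal constant, {\it small} if it is at most a universal polynomial in the size of the data at hand, and {\it exponential} if its logarithm is small. Any other object (a vector, a presentation, a compressed word) is {\it small} if its description has small length, integers being written in binary. The letter $C$ and the symbol $O$ refer to universal constants. We shall often use the following fact (\cite{KB}).
\begin{itemize}
\item[(L)] Linear systems over finitely generated abelian groups are solved in polynomial time. In particular a non-empty solution set of a small system is a coset with a small representative and small generators.
\end{itemize}
We call {\it elementary} the cyclic groups, $\Z^2$, the infinite dihedral group $D_\infty$ and the Klein bottle group. Each has an abelian subgroup of index at most 2, and a system of equations in it becomes linear once the coset of each unknown is fixed.

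\subsection{Reviews on compressed words}
A {\it compressed word}, or straight-line program, is a list of rules $Y=\text{letter}$ or $Y=Y_1Y_2$, each referring to earlier ones. Rules which take an inverse or cut out a factor may be allowed, since they can be eliminated in polynomial time. Equality, longest common prefixes and the first occurrence of one word in another are computed in polynomial time; hence so are cyclic shifts and primitive roots. For all this see \cite{Lo}. For small $m$, one can list the factors of length $m$ and compress the word formed by their succession, because a factor of $Y_1Y_2$ lies in $Y_1$, in $Y_2$, or across the junction.

The next lemma is a variant of results in \cite{PR} and \cite{KP}. In a groupoid, fix a set of {\it corrections}, containing the identities and closed under inversion. Words $\ell_1\cdots\ell_n$ and $\ell'_1\cdots\ell'_n$ are {\it parallel} if $\ell_j=c_{j-1}\ell'_jc_j^{-1}$ for some corrections $c_0,\dots,c_n$.

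\begin{lem}\label{compress}
Let $w_1,w_2,\dots$ be words of total length $W$, with $k$ marked positions, at least one in each word. Suppose that every non-empty factor is parallel to a factor of some $w_i^{\pm1}$ containing a marked position. Then each $w_i$ is equal in the groupoid to a compressed word in marked letters and corrections, with $(k\log 2W)^{O(1)}$ rules.
\end{lem}

\begin{proof}
For a marked position $x$, let $B(x,i)$ be the factor formed by the positions at distance $<2^i$ from $x$. By induction on $i$ we write each letter of $B(x,i)$ as $bmb'$, with $m$ marked and $b,b'$ products of at most $i$ corrections. We also build a word equal to $B(x,i)$, which consists of these letters $m$ separated by corrections. Cut $B(x,i)$ into at most four factors of length $\le2^{i-1}$. Each is parallel to a factor of some $B(x',i-1)^{\pm1}$. Cut the corresponding part out of the word already built, and add at most $i$ corrections at each end; the new inner corrections cancel in pairs. This costs $O(i)$ rules, and we stop when $2^i\ge W$.
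\end{proof}

\subsection{Reducing to certificates for closed manifolds}
Since $M$ is a retract of its double, two loops are homotopic in $M$ if and only if they are in the double (\cite{Pr1}, \S 1.1). The $SOL$ summands of the double are copies of those of $M$. So we suppose from now on that $M$ is closed and connected, with $t$ tetrahedra.

A {\it certified procedure} is a non-deterministic algorithm each of whose runs either gives up or returns a correct answer. It {\it succeeds} on an input if some run returns an answer in small time. Our certificate will consist of a group $G$ equipped with a certified procedure for conjugacy, a compressed word in $G$ for each edge of $M$, and runs showing that the faces of $M$ map to $1$ and that the images of $u,v$ are not conjugate. Such a certificate is always conclusive. To show that it exists we need a small homomorphism which {\it reflects conjugacy}, that is, sends non-conjugate elements to non-conjugate elements.

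\section{\bf The group of a triangulated manifold}

\subsection{Normal surfaces}
We use the following known bounds. The manifold $M$ contains $O(t)$ disjoint normal spheres, of weight $2^{O(t)}$, which cut it into punctured irreducible manifolds. If $M$ is irreducible and contains an incompressible torus, it contains a normal one of weight $2^{O(t)}$. (These are vertex surfaces by \cite{JT}, and their weight is bounded in \cite{HLP}.) If $M$ is irreducible, its $O(t)$ JSJ tori have a normal representative of weight $2^{O(t^2)}$ (\cite{Mij}, \cite{La}).

By geometrization, an irreducible $M$ is modelled on $\mathbb S^3$, $\mathbb E^3$, $NIL$ or $SOL$, or else is {\it generic}. In the generic case each JSJ piece (possibly $M$ itself) is hyperbolic, or Seifert with hyperbolic base, or the twisted $I$-bundle over the Klein bottle. Moreover segments of five edges in the Bass--Serre tree then have trivial stabilizers (\cite{Pr1}, \S 4.3; \cite{WZ}).

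\subsection{Splitting the group}

\begin{prop}\label{cut}
Let $F\subset M$ be a normal surface of exponential weight, with a small number of components, which are all spheres or all incompressible tori.
\begin{itemize}
\item[(a)] For spheres, the pieces capped off by balls have small triangulations.
\item[(b)] For tori, the groups of the pieces have small presentations whose generators include bases of the boundary subgroups, matched by the gluings.
\item[(c)] In both cases each edge of $M$ is a small compressed word in the resulting graph of groups.
\end{itemize}
\end{prop}

\begin{proof}
The surface cuts the edges into {\it segments}. It cuts the faces into {\it rectangles}, lying between parallel normal arcs, and $O(t)$ other regions. Opposite segments of a rectangle generate an equivalence relation. Mark the $O(t)$ segments lying on non-rectangular regions. A class with no such segment fills a whole piece by an $I$-bundle; mark one segment in it too. The number of marks is small.

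(a) We follow the parallelity bundle argument of \cite{La}. All but $O(t)$ of the parts of tetrahedra lie between parallel normal discs. Glued along their common rectangles they form $I$-bundles. The bases are covered at most twice by planar surfaces, and have $O(t)$ boundary edges in all. So they can be retriangulated, relative to their boundary, with a small number of triangles. Cone off the spheres and subdivide. The marked segments become short edge paths.

(b) Collapse a maximal tree in each torus. Two simple dual curves give a basis of its cohomology, and in the dual basis a path of length $n$ has coordinates at most $n$. A piece is now presented, as a groupoid, by its boundary groups, its segments, and one relation for each region. Use rectangles to eliminate all segments but one in each class. The remaining rectangles give relations $s=asb$ or $s^{-1}=asb$, where $a,b\in\Z^2$ have exponential coordinates. For each $s$ keep at most one relation of the second type, which converts the others to the first type. The pairs $(a,b)$ of the first type generate a subgroup of $\Z^4$ with a small basis. So a small number of small relations suffices.

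(c) Take as corrections the paths in $F$ no longer than the number of segments; they are small elements of the edge groups. Consider consecutive segments of an edge, none of them marked. In every adjacent face they bound a stack of rectangles, so they can be slid across that face together. Slide them along a shortest chain of rectangles leading from the first of them to a marked segment, and stop as soon as one of them is marked. Lemma \ref{compress} applies.
\end{proof}

By repeated squaring, we may suppose that the presentations in (b) have relators of length three.

\section{\bf Reducing conjugacy in $\pi_1(M)$ to problems in the pieces}

\subsection{The three problems}
Let $G$ be a group with {\it peripheral} subgroups $P_i\simeq\Z^2$. As in \cite{Pr1} we consider three problems, but now the inputs are compressed words.
\begin{itemize}
\item {\it Conjugacy}: decide whether $u$ and $v$ are conjugate.
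\item {\it Boundary parallelism}: list the conjugates of $u$ in $P_i$.
\item {\it 2-cosets}: find the set of $(a,b)\in P_i\times P_j$ with $agb=g'$. It is empty or a coset in $\Z^4$.
\end{itemize}
They include the word problem and membership in $P_i$. Some of our letters will carry an element $a$ of an elementary group. The {\it weight} $\|w\|$ of a word is its length, such a letter counting for one plus the word length of $a$. A small compressed word has exponential weight. The following theorem is proved in \S 4 to \S 7.1.

\begin{thm}\label{pieces}
There is a class of finite descriptions of groups with peripheral subgroups, called targets, which is recognized in polynomial time and has certified procedures for the three problems, with the following property. Let $\pi$ be the group of a piece of a generic $M$, with a small presentation as above. Then there are a small target $G$, on which the procedures always succeed, and a homomorphism $\pi\to G$, given by small compressed words, which reflects conjugacy. If the piece has boundary, then moreover:
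\begin{itemize}
\item[(a)] This is an isomorphism, taking the boundary subgroups onto conjugates of the $P_i$, with small compressed conjugators and small matrices.
\item[(b)] For some $E$ exponential in the size of $G$, each non-empty solution set of the 2-cosets problem has a representative of weight $\le E(1+\|g\|+\|g'\|)$ and generators of weight $\le E$.
\end{itemize}
\end{thm}

\subsection{The core of the verifier}
A {\it graph of targets} is a graph of groups obtained by identifying peripheral subgroups of targets through matrices in $GL(2,\Z)$.

\begin{prop}\label{core}
There is a certified procedure for conjugacy of compressed words in graphs of targets. It succeeds when the targets are those provided by theorem \ref{pieces} and segments of five edges in the tree have trivial stabilizers.
\end{prop}

\begin{proof}
We work with words $g_0e_1g_1\cdots e_ng_n$. Each syllable $g_i$ is a compressed word in a vertex group, and is treated as one letter. A {\it window} is a reduced word $e_1g_1\cdots g_{k-1}e_k$ with $k\le6$; it defines an orbit of segments in the tree. Two windows define the same orbit exactly when they have the same edges and the system
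\begin{equation}\label{window}
a_i\,g'_i=g_i\,a_{i+1}\qquad(1\le i<k)
\end{equation}
has a solution with $a_i$ in the group of $e_i$. The 2-cosets problem turns (\ref{window}) into a linear system. We give up if we meet a window of five edges with non-trivial stabilizer, which is detected by taking $g'_i=g_i$. We colour the windows of six edges by their orbits, so that a reduced compressed word has a compressed word of colours. Two geodesics with the same non-empty word of colours are translates of one another by a unique element. Indeed, the elements matching two consecutive windows agree on five edges, and so are equal.

{\it Reduced forms.} We reduce a compressed word rule by rule. Let $x,y$ be reduced, and let $j$ be the number of edges shared by the geodesics of $x^{-1}$ and $y$, issued from the same vertex. Successive membership tests determine $\min(j,5)$. If $j\ge5$, then $j-5$ is the length of the longest common prefix of the two words of colours. The cancelled middle part of $xy$ is an element $c$ of an edge group. For $j\le5$ the membership tests give it. For $j>5$ it is read from the unique solution of (\ref{window}) for the last five shared edges. A reduced form of $xy$ is then a prefix of $x$, one new syllable $gcg'$, and a suffix of $y$.

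By (b) and Cramer's rule, each step multiplies the largest weight of a syllable by at most a number exponential in the size of the graph of targets. So all weights remain exponential, and all the elements $c$ are small.

{\it Conjugacy.} Cut a reduced closed word at a middle vertex, exchange the two halves and reduce again. The result is cyclically reduced or has no edge, since the midpoint of $[p,up]$ lies on the axis or the fixed tree of $u$. Two cyclically reduced words with edges are conjugate if and only if their cyclic words of colours agree: the element matching the axes then conjugates one word to an element acting on the axis as the other does.

Finally let $u,v\ne1$ lie in vertex groups. Starting from $u$, repeatedly list the conjugates in peripheral subgroups and carry them across the edges, until nothing new appears. Then $v$ is conjugate to $u$ if and only if it is conjugate, in its vertex group, to an element so obtained (\cite{Pr1}, theorem 3.1). Under our hypothesis the fixed tree of $u$ has diameter at most 4, so there is a bounded number of rounds. Each list has at most two elements (\cite{Pr1}, \S 4.5), so the time is small.
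\end{proof}

The same procedure applies to a graph of groups with trivial edge groups. The colours are then simply given by the syllables up to equality, and $c=1$. The only queries are word problems in the vertex groups, together with one conjugacy query when $u,v$ are conjugate to non-trivial elements of one vertex group.

\subsection{Proof of the upper bounds}
Apply proposition \ref{cut} first to the spheres. Apply it next to the JSJ tori of each generic summand, and to an incompressible torus of each $SOL$ summand. By theorem \ref{pieces}, each generic summand maps to a small graph of targets by a small homomorphism reflecting conjugacy, and proposition \ref{core} applies. The summands modelled on $\mathbb S^3$, $\mathbb E^3$ or $NIL$ are handled by proposition \ref{nil}. Homomorphisms which reflect conjugacy are injective, so their free product reflects conjugacy too.

With the oracle of proposition \ref{sol}(a) for the $SOL$ factors, we obtain the certificates of \S 1.3 in all cases. Hence non-conjugacy is in NP relative to a language in CH, and (i) follows.

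Under the hypothesis of (ii), only a small number of word problems are asked in the $SOL$ factors. By proposition \ref{sol}(b) we can replace each such factor by a quotient in which these questions have the same answers and are solved in polynomial time. The runs are unchanged, and (ii) follows.\hfill$\square$

\section{\bf Certificates of relative hyperbolicity}

\subsection{Models}
A {\it model} consists of the following finite data.
\begin{itemize}
\item A set $V$ of vertices, and a set of {\it ordinary} letters, each running from a vertex to a vertex. They include an identity letter $1_x$ at each vertex, and carry a reversing involution $e\mapsto\bar e$, which may have fixed points.
\item A set of {\it cones} $c$, each given by a non-empty subset $V_c\subset V$ and an elementary group $A_c$. It provides letters $(x,a,y)_c$ from $x\in V_c$ to $y\in V_c$, with {\it label} $a\in A_c$ and reverse $(y,a^{-1},x)_c$. We identify $(x,1,x)_c$ with $1_x$, and call the other $c$-letters {\it special}.
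\item A set of {\it relators}. These are closed words of three letters, at most one of which is special. The labels in them are the {\it constants}.
\end{itemize}
The {\it triangles} are the relators, the words $e\,\bar e\,1$ with $e$ ordinary, and the {\it $c$-triangles} $(x,a,y)_c(y,b,z)_c(z,(ab)^{-1},x)_c$. They present a groupoid, which we require to be connected. Its vertex group $\G$ acts on its Cayley graph $X$, freely on the vertices. A {\it cone of $X$} is a component of the subgraph formed by the $c$-letters, for some $c$.

A {\it diagram} $D$ is a simplicial disc with edges labelled by letters, so that each face reads a triangle. We write $|D|$ for its area and $|\partial D|$ for its perimeter. A closed word of length $\ge3$ is trivial if and only if it bounds a diagram. Using identity letters, any van Kampen diagram can be refined, at linear cost, to a diagram without {\it chords}, that is, without interior edges joining two boundary vertices.

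The {\it shape} of a word or diagram is what remains when each label is replaced by its coset modulo the abelian subgroup of index $\le 2$. The labellings of a shape are the solutions of a linear system, and there is a small number of shapes of bounded size. A {\it bounded condition} on a bounded number of words of bounded length, given or unknown, says that certain bounded concatenations of them bound diagrams of bounded area. It may also prescribe their shapes.

\begin{lem}\label{bounded}
One can decide in polynomial time whether a bounded condition has a solution, and find one. One can also decide whether each of its solutions extends to a solution of one of a small number of other bounded conditions.
\end{lem}

\begin{proof}
The first claim follows from (L). For the second, fix the shapes in the first condition, so that its solutions form a coset $S$. For each choice of shapes in another condition, the solutions which extend form a subcoset of $S$, or the empty set. No equation involves two cones. So the subgroup directing this subcoset depends only on the homogeneous part of the equations in the cones occurring in $S$, and there is a bounded number of such subgroups. We must decide whether the subcosets cover $S$. By B.~H.~Neumann's lemma those of infinite index can be discarded. Distinct cosets of one subgroup are disjoint, so the inclusion-exclusion formula for the density of the union has a small number of terms.
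\end{proof}

\subsection{Testing a model}
The constants $\rho$, $R$ and $\lambda$ below are universal, and will be fixed in \S 5. Put $K=10^5\rho^2$. The first test is the following.
\begin{itemize}
\item[(T1)] Every diagram with $\rho|\partial D|<|D|\le K$ has the same boundary word as a diagram of smaller area without chords.
\end{itemize}

\begin{lem}\label{area}
Under {\rm(T1)}, such replacements of subdiscs turn any diagram into one with $|D|\le2\rho|\partial D|$.
\end{lem}

\begin{proof}
Replace subdiscs as long as possible; the absence of chords keeps the disc simplicial. Let $f(a)$ be the minimum of $|\partial D'|/|D'|$ over the subdiscs of area $\le a$, so that $f(K)\ge1/\rho$. We claim that if $a\ge K$ and $f(a)\ge1/(2\rho)$, then $f(3a/2)\ge f(a)-8/\sqrt a$. This suffices, because $\sum_{i\ge0}8/\sqrt{(3/2)^iK}<1/(2\rho)$.

Let $D'$ have area $A\in(a,3a/2]$. Coning off its boundary gives a triangulated sphere with at most $2A$ vertices. By Miller's separator theorem (\cite{Mil}) there is a simple cycle of length $\le4\sqrt A$ with at most $2A/3$ faces of $D'$ on each side. If it met $\partial D'$ in at most one vertex, it would enclose a subdisc of area between $A/3$ and $a$, with ratio $\le12/\sqrt A<1/(2\rho)$, which is impossible. So it cuts $D'$ into subdiscs of area $\le a$ and total perimeter $\le|\partial D'|+8\sqrt A$. The claim follows.
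\end{proof}

Hence $X$ is $\delta$-hyperbolic with $\delta$ bounded (\cite{BH}, III.H.2), and equalities between words of bounded length are bounded conditions. There is a bounded $\delta'$ such that an isometry moving the ends of a geodesic by at most 1 moves all its points by at most $\delta'$. The other tests are:
\begin{itemize}
\item[(T2)] Each $A_c$ injects in $\G$.
\item[(T3)] No element $\ne1$ stabilizing a cone of $X$ stabilizes another cone at distance $\le R$, or moves by at most $\delta'$ a vertex at distance $R$ from the cone.
\end{itemize}
A model passing the three tests is {\it valid}. By lemma \ref{bounded}, validity is decided in polynomial time. For instance the last part of (T3) says: if $ag=gs$, with $a$ a $c$-letter, $g$ of length $R$ and $s$ of length $\le\delta'$, then $a=1$ or $g$ equals a $c$-letter followed by a shorter word. In a valid model the cones are {\it malnormal}: an element $\ne1$ stabilizes at most one cone of $X$. This follows from (T3), applied along a geodesic between two cones.

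\subsection{Taut words}
From now on the model is valid. A word is {\it taut} if each factor of length $n\le\Lambda$ has its ends at distance $\ge n/\lambda$ in $X$, and has no two special edges in one cone of $X$. We choose $\Lambda$ bounded, and so large that taut words are quasi-geodesics with bounded constants, never repeat a vertex, and never use two special edges of one cone. Tautness of a compressed word is decided in polynomial time by lemma \ref{bounded}.

The next lemma gives uniform versions of Osin's lemma on isolated components and of Farb's bounded coset penetration (\cite{Os}, \cite{Fa}).

\begin{lem}\label{bcp}
{\rm(a)} In a closed path of length $L$ in $X$, the label of a special edge is, up to inverses, a product of $O(L)$ constants and of labels of distinct other edges of the path in the same cone.

{\rm(b)} There is a bounded $\kappa$ with the following property. Let $p,q$ be taut paths whose origins, and whose ends, are at distance $\le D$. Then each vertex $z$ of $p$ at distance $\ge D+\kappa$ from the ends of $p$ is joined to $q$ by at most $\kappa$ ordinary edges.
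\end{lem}

\begin{proof}
(a) Take a diagram of area $O(L)$. If the edge lies on a relator, its label is a constant. Otherwise it lies on a simple cycle in the boundary of the union of the $c$-triangles which map to its cone. Every other edge of this cycle is an identity letter, or lies on the path, or on a relator. By (T2) the product of the labels around the cycle is $1$.

(b) Take a subpath $p'$ centred at $z$, of large bounded length. Its ends are joined to $q$ by paths $s_1,s_2$ whose lengths are bounded independently of that of $p'$. With a subpath $q'$ of $q$ they bound a diagram of bounded area. Let $Z$ be the set of its vertices which are joined to $z$ by ordinary edges, and suppose that $Z$ misses $q'$. Then some arc, crossing only edges which leave $Z$, separates $z$ from $q'$. These edges are special, and consecutive ones share a $c$-triangle, so they all lie in one cone. The first and the last lie on $s_1\cup p'\cup s_2$, on opposite sides of $z$. They are not both on $p'$, by tautness. Neither is on an $s_i$, since it would be far from the other. This is a contradiction.
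\end{proof}

\subsection{Solving the three problems}
We describe certified procedures in a valid model.\smallskip

\noindent{\bf Taut forms.} Given a compressed word, guess for each symbol $Y$ a compressed word $w_Y$. For a rule $Y=Y_1Y_2$, guess and check a {\it tripod}
\begin{equation}\label{tripod}
w_{Y_1}=p\,c_1\,q,\qquad w_{Y_2}=\bar q\,c_2\,s,\qquad w_Y=p\,c_3\,s,
\end{equation}
together with a diagram for the {\it central} word $c_1c_2\bar c_3$. For a rule $Y=\ell$, guess a diagram proving $w_Y=\ell$. Check that the final word is taut. It is trivial if and only if it is empty, so this solves the word problem.\smallskip

\noindent{\bf 2-cosets.} To solve $agb=g'$ with $a\in A_c$ and $b\in A_{c'}$, first make $g,g'$ taut. If both have bounded length, use lemma \ref{bounded}. Otherwise, by symmetry, $g$ is long. By lemma \ref{bcp}(b), $a$ is the product of a bounded prefix of $g'$, at most $\kappa$ ordinary letters, and the inverse of a bounded prefix of $g$. List these candidates, and keep those equal to a $c$-letter. For each, a taut form of $g^{-1}a^{-1}g'$ shows whether this element is a $c'$-letter. By malnormality the solution is unique, except in the evident case where $c=c'$ and $g\in A_c$.\smallskip

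\noindent{\bf Conjugacy, boundary parallelism and centralizers.} Guess a conjugator taking $u$ to a word of one of three types, and check the equality. The types are: the empty word; a special letter $(x,a,x)_c$; a non-empty word all of whose powers are taut. Do the same for $v$. Words of different types are not conjugate. For the second type, malnormality reduces all three questions to $A_c$.

If $u,v$ are of the third type, guess in unary an integer $m$, larger than a suitable constant, and check:
\begin{itemize}
\item[$(*)$] Let a factor $p$ of $u^\infty$ of length $2m+1$ and a factor $q$ of $v^\infty$ be placed in $X$ so that their origins, and their ends, are joined by at most $\kappa$ ordinary edges. Then the middle edge of $p$ is an oriented edge of $q$.
\end{itemize}
Since $q$ has length $O(m)$, this is a small number of word problems. Suppose that $(*)$ holds and $u=gvg^{-1}$. The line of $u$ and the $g$-translate of the line of $v$ are then at finite distance, with the same direction. By lemma \ref{bcp}(b) and $(*)$, each edge of the first lies on the second, so they coincide. Hence $u$ and $v$ are conjugate if and only if they are cyclic shifts of one another, and we obtain a conjugator. When $(*)$ holds for $v=u$, the same argument shows that the centralizer of $u$ is generated by the primitive root of the word $u$.

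\section{\bf The case of a hyperbolic piece}

In this section $\G$ is a lattice in $\mathrm{Isom}(\HH^d)$. Either $d=3$ and $\G$ is torsion-free and preserves orientation, or $d=2$ and $\G$ contains no reflection. The second case will serve for Seifert pieces.

\subsection{The model of a lattice}
Let $\mu$ be a Margulis constant. For $g\in\G$ preserving orientation, with $g^2\neq1$, let $A(g)$ be the stabilizer of its fixed point or its axis. This group is cyclic, $\Z^2$ or $D_\infty$. Let $T_A$ be the set of points moved by at most $\mu$ by some such $g$ with $A(g)=A$. The non-empty sets $T_A$ are disjoint horoballs, tubes or discs. Call $A$ {\it deep} if $T_A$ contains a ball of radius 200, and then let $U_A$ be the set of points at depth $\ge100$ in $T_A$. These sets $U$ are 200 apart, and each is the 100-neighbourhood of a convex set, its {\it core}. We need two facts.
\begin{itemize}
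\item[(G1)] A point outside the cores is moved by less than 100 by only a bounded number of elements.
\item[(G2)] A geodesic spends time at most $2b+2$ in a shell of width $b$ parallel to $\partial U$ and within distance 10 of it.
\end{itemize}
For (G1), among too many such elements two would be so close that their quotient moves the ball of radius 200 by at most $\mu$. For (G2), the distance to the core grows along the geodesic at least like $\log\cosh$, up to a negligible error.

By (G1), outside the cores an element of infinite or large order has displacement bounded below. So has a rotation of bounded order, at a definite distance from its centre, and only a bounded number of centres lie nearby. Hence there is a universal $r\in(0,1/100)$ such that every unit segment outside the sets $U$ contains a {\it good} point, meaning a point outside them which all elements $\ne1$ move by at least $20r$. Let $\wt V$ be a maximal $\G$-invariant $r/4$-separated set of good points. Every point outside the sets $U$ is within 2 of $\wt V$.

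We define a model with $V=\wt V/\G$. Its ordinary letters are the orbits of pairs at distance $\le10$. For each deep $A$, the points of $\wt V$ within 3 of $U_A$ form a cone with group $A$. For each maximal finite subgroup $A\ne1$ contained in no deep group, one $A$-orbit of points within 2 of its centre forms a cone, chosen equivariantly. The relators are the triples of points pairwise within 10, and the words identifying a special letter with the ordinary letter having the same ends in $\wt V$. The numbers of vertices, cones, ordinary letters and relators are $O(\mathrm{vol}\,\HH^d/\G)$.

The labels depend on a choice of representatives for the $A$-orbits in each cone. Choose them above a fundamental domain of $\partial U_A$: an interval on each component when $d=2$, and a parallelogram spanned by a reduced basis of $\pi_1(\partial U_A/A)=\Z^2$ when $d=3$. Then the constants of deep cones are bounded, except in tubes of $\HH^3$. There they are images of bounded vectors under $\Z^2\to A=\Z$, whose kernel is generated by the {\it meridian}. Thus {\it the model is small provided that the volume is small, and that the orders of torsion elements and the coordinates of the meridians are exponential.}

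For $x,y\in\HH^d$ put
$$\tau(x,y)=1+\int_{[x,y]}\min\big(1,\ \mathrm{dist}(\,\cdot\,,\textstyle\bigcup U)\big).$$
By (G2), the part of $[x,y]$ which is not at depth $>10$ in some $U$ consists of $O(\tau)$ intervals, of total length $O(\tau)$. The integrand is 1-Lipschitz, and the sides of a triangle converge exponentially away from its centre. So $\tau(x,z)\le\tau(x,y)+\tau(y,z)+C$. As $\tau$ is bounded on the ends of a letter, $\tau(x,y)=O(L)$ whenever $x,y$ are joined by $L\ge1$ letters.

\begin{lem}\label{fill}
A word of length $L\ge3$ which closes up in $\wt V$ bounds a diagram without chords of area $O(L\log L)$.
\end{lem}

\begin{proof}
Realize each letter of length $\le10$ by a geodesic, cut at its midpoint. Realize each longer one by dropping perpendicularly to $U$, crossing $U$ along a geodesic, and climbing back. Subdivide the polygon dyadically into geodesic triangles. The sum of $\tau$ over their sides is $O(L\log L)$. Each triangle consists of a bounded centre and three strips swept by rungs of length $\le2$. In a strip, the rungs issued from depth $\ge2$ in a given $U$ form one cell contained in $U$, and the rest is cut into $O(\tau)$ cells of diameter $\le1$. Triangulate the cells, and send each vertex to a nearest point of $\wt V$. A cell contained in $U$ goes into the cone of $U$. Any other cell goes to points pairwise within 7. Finally the points on a half of a short letter, or on a perpendicular, go to points pairwise within 10, so the new boundary is joined to the given word by relators and $c$-triangles.
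\end{proof}

So the model presents $\G$, the vertex set of $X$ is $\wt V$, and (T2) holds. We now fix $\rho$ so large that $C\log(10^5\rho^2)\le\rho$, with $C$ the constant of the lemma. Then (T1) holds.

\subsection{Traces of geodesics}
Choose equivariantly a {\it marker} $x^*$ within $r/4$ of each $x\in\wt V$. The {\it trace} of a geodesic line is the list of the $x$ whose markers are within $r$ of it, in the order of their projections. The trace of a segment $[x,y]$, for $x,y\in\wt V$, consists of $x$, then the other such vertices whose markers project into the segment, then $y$.

Every good point is within $r/2$ of a marker. So if two consecutive vertices of a trace are more than 10 apart, the geodesic between them runs in a single $U$, except within $1+r$ of each end. Both then lie in the cone of $U$. We join them by the special letter, and use the ordinary letter in all other cases. By (G2) such a special letter covers the whole interval at depth $>1$ in $U$, so there is at most one for each $U$. A subsegment carries $O(\tau)$ vertices of the trace. Consequently $1+d_X$ is comparable to $\tau$, and we can fix $\lambda$ so that {\it all traces are taut}.

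\begin{lem}\label{near}
If $a\ne1$ stabilizes a cone and $z\in\wt V$, then the trace of $[z,az]$ passes at bounded distance in $X$ from this cone.
\end{lem}

\begin{proof}
Let $U$ be the corresponding deep set or centre of rotation. We may suppose that $z$ is at distance $>1$ from $U$. Let $y$ be the point at distance 1 from $U$ on the perpendicular from $z$. By (G1), $d(y,ay)$ is bounded below. The broken geodesic $z,y,ay,az$ has angles $\ge\pi/2$, by convexity. So $[z,az]$ passes at bounded distance from $y$.
\end{proof}

Hence an element $a\neq1$ of a cone group moves by more than $\delta'$ all vertices at distance $\ge R$ from the cone, for a universal $R$ which we now fix. An element stabilizing two cones fixes pointwise the common perpendicular of the two convex sets, so it is trivial. Thus (T3) holds and {\it the model is valid}.

\begin{lem}\label{sync}
Consider a finite family of axes and of segments with ends in $\wt V$. Let $W\ge2$ bound the sum of $\tau$ over them, one period being counted for an axis. The markers can be chosen so that, with $\eta=1/(CW)$, two translates of members of the family have the same trace along any subsegment on which they are $\eta$-close. We except the vertices within distance 1 of an end of the subsegment which is not a common endpoint.

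In particular the traces of three such segments forming a triangle form a tripod (\ref{tripod}), with central words of length $O(\log W)$.
\end{lem}

\begin{proof}
Choose the markers uniformly at random, independently for distinct orbits. There are $O(W)$ vertices within distance 1 of the members of the family, and $O(W)$ pairs of them at bounded distance. For each of these, consider the following events: the distance from the marker to the line is within $\eta'$ of $r$; its projection is within $\eta'$ of an endpoint; two markers within $2r$ of the line project within $\eta'$ of each other. The last cannot happen for two markers of one orbit, which are $19r$ apart. So each event has probability $O(\eta')$, and for $\eta'=1/(C'W)$ all can be avoided. Moving the line by $\eta'/C'$ then changes neither the set of markers selected nor their order. For the last assertion, two sides of a triangle are $\eta$-close from their common vertex up to distance $O(\log W)$ from the centre.
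\end{proof}

\begin{prop}\label{succeed}
The procedures of \S 4.4 always succeed on the model of a lattice.
\end{prop}

\begin{proof}
For taut forms, apply lemma \ref{sync} to the segments joining the ends of the symbols $Y$; here $W$ is exponential. Let $w_Y$ be the trace. By lemma \ref{bcp}(a), applied to $Y\bar w_Y$, its labels have exponential weight. So the central words are small, and they bound small diagrams by lemma \ref{area} and (L). By (\ref{tripod}), $w_Y$ consists of two factors of earlier words and a central word, so it is a small compressed word. The 2-cosets procedure makes no other guess.

Let $o$ be the base vertex. Suppose that $u\ne1$ stabilizes a cone. By lemma \ref{near}, a prefix of the trace of $[o,uo]$ conjugates $u$ to an element whose trace has bounded length and small labels. Lemma \ref{bounded} then gives a small word conjugating it to a letter.

If $u\neq1$ stabilizes no cone, it has an axis, which contains a good point. So its translation length is at least $20r$. For a suitable exponential $k$, put in the family this axis and the segments of all symbols of $u^k$. The segment $[o,u^ko]$ is $\eta$-close to the axis along several periods, since $k$ is much larger than $\log W$. So a period of the trace of the axis is a factor of the trace of $u^k$, and the prefix before it is a conjugator. This gives a word of the third type.

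Treat $v$ with the same family. In $(*)$, the paths $p,q$ follow two axes, and their ends are at bounded distance in $\HH^d$. The middle edge of $p$ is at distance $\ge m/C$ from these ends. For $m$ a large multiple of $\log W$ the axes are therefore $\eta$-close around it, and $(*)$ follows from lemma \ref{sync}.
\end{proof}

\subsection{Compressing the holonomy}
Let $\pi$ be the group of a hyperbolic piece ($d=3$, $N=1$), or of a Seifert piece with hyperbolic base ($d=2$, $N=\langle h\rangle$ the fibre subgroup), with its small triangular presentation. A {\it holonomy} is a homomorphism $\psi$ with kernel $N$ onto a lattice $\G$ as above, taking the boundary subgroups to the cusp groups. The covolume of $\G$ is small. For $d=3$ it is $O(t)$ by simplicial volume (\cite{Th}). For $d=2$ it is $-2\pi\chi(\G)$, and $-\chi(\G)$ is at most the number of generators.

\begin{lem}\label{holonomy}
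There is a holonomy for which the orders of torsion elements are exponential, and for which some $o\in\wt V$ is at exponential distance from its images under the generators and from the horoballs $U$ of the boundary subgroups.
\end{lem}

\begin{proof}
Consider the real algebraic set of homomorphisms $\pi\to O(d,1)$ which are unipotent on the boundary generators. The holonomies include a connected component of it. For $d=3$ this is local rigidity. For $d=2$, a homomorphism near a holonomy kills $h$, because the image of $h$ is near the identity and centralizes a non-elementary group. Then one uses the classical fact that the type-preserving discrete faithful representations are open and closed (cf. \cite{Ka}).

The set is defined by a small number of equations, with bounded degrees and coefficients, in a small number of variables. So each component contains a point whose coordinates lie in a number field of exponential degree and have absolute value at most $2^W$, with $W$ exponential (\cite{BPR}, chapters 12 and 13). This bounds the displacement of the origin. It also bounds the order $p$ of a rotation, since $\cos(2\pi/p)$ lies in the field. If the origin lies in some $U$, a generator moves it out of $U$; so it is at exponential distance from $\wt V$. Finally, the displacement of a parabolic generator decays exponentially towards its fixed point, which bounds the distance to its horoball.
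\end{proof}

\begin{prop}\label{iso}
For this holonomy the model of $\G$ is small. There is an automorphism $\theta$ of $\G$ such that $\varphi=\theta\psi$ is given by small compressed words. Small compressed words conjugate the images of the boundary subgroups onto cusp groups $A_c$, and the images of their bases to small letters.
\end{prop}

\begin{proof}
For each generator $g$ let $w_g$ be the trace of $[o,\psi(g)o]$. For the $j$-th boundary subgroup, let $z_j$ be the trace from $o$ to a nearest vertex of its cone. These words satisfy the relations of $\pi$. They also satisfy relations $w_az_j=z_j\alpha$, where $a$ is a boundary generator and $\alpha$ a letter of the cone. Add a diagonal to each of these quadrilaterals, and apply lemma \ref{sync} with $W$ exponential. All the relations are then proved by a small number of tripods and of diagrams of small area; we include a diagram comparing each $\alpha$ with the trace between its ends.

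Call a position in one of the words {\it central} if it lies on one of these diagrams. The literal equalities in the tripods generate an equivalence relation on the oriented positions. A class is {\it free} if it contains no central position. Regard the labels of the special edges of the diagrams as unknowns. Let $\Sigma$ be the system saying that the faces remain triangles of the same kind, and that equivalent positions carry the same letter. It has a small number of unknowns and equations.\smallskip

{\it Step 1: the meridians are exponential.} Let $d=3$ and let $c$ be the cone of a tube. Let $\wh A$ be the abelian group generated by $\Z^2$ and the unknowns of $c$, subject to the equations of $\Sigma$ for $c$, with the constants replaced by their bounded lifts to $\Z^2$. The actual labels extend $\Z^2\to A_c$ to $\wh A$. If $\Z^2\to\wh A$ has a kernel, then by (L) this kernel contains a small non-zero vector. That vector is a multiple of the meridian, and we are done.

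Suppose that $\Z^2$ injects. Let $\G^\circ$ be the group of the complement of the core geodesic, an aspherical manifold with incompressible boundary. Put $\wh\G=\G^\circ*_{\Z^2}\wh A$; it maps to $\G$. The ordinary letters and triangles, and the other cones, stay away from the core geodesic. So the diagrams lift to identities in $\wh\G$. Lifting the letter of each free class arbitrarily, we get a section $\G\to\wh\G$ which respects the cusp groups.

Take rational homology relative to the cusp groups of $\G$. The map $H_2(\Z^2)\to H_2(\wh A)$ is injective, and $H_3(\G^\circ)=0$ because of the additional boundary torus. By Mayer--Vietoris, $H_3(\wh\G)$ comes from $H_3(\wh A)$. It therefore maps to zero in $H_3(\G)=\Q$, since $\wh A$ maps to a cyclic group. This contradicts the existence of the section. Hence the model is small.\smallskip

{\it Step 2: a compressed homomorphism.} By (L), $\Sigma$ has a small solution. We choose it so that each new label $a'$ acts on orientation as the old label $a$ does, and, in $D_\infty$, lies in the same coset of the translations. Put the new labels at all positions equivalent to central ones, and delete the positions of the free classes. Using a maximal tree of letters with trivial labels, read each letter as an element of $\G$. The tripods and the diagrams persist, so the new words satisfy the same relations. They define $\varphi:\pi\to\G$, the conjugators, and the small letters $\alpha$.

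In the new words, mark the central positions and the first and last positions of the legs $p,q,s$ of all tripods. Any position is joined to a central one by a chain of equalities of legs. A factor without marks which meets a leg lies inside it, so it can be carried along this chain until it contains a mark. By lemma \ref{compress}, with trivial corrections, the new words have small compressed forms.\smallskip

{\it Step 3: nothing has been lost.} Let $\wh A_c$ be the group of pairs $(a,a')\in A_c\times A_c$ which act in the same way on orientation. It contains $A_c$ diagonally. Let $\G_1$ be $\G$ amalgamated with all the $\wh A_c$. Let $\G_2$ be the free product of $\G_1$ with one cyclic group for each pair of mutually reverse free classes, of order 2 if the two coincide and infinite otherwise. Labelling the positions by the pairs $(a,a')$ and by the new generators gives $\sigma:\pi\to\G_2$. There are two retractions $\pr_1,\pr_2:\G_2\to\G$ with $\pr_1\sigma=\psi$ and $\pr_2\sigma=\varphi$.

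We have $\sigma(N)=1$. Otherwise $\sigma(h)$, which lies in $\ker\pr_1$, fixes no vertex of type $\G$ in the Bass--Serre tree of $\G_2$. Its axis, or its unique fixed vertex, is invariant under $\sigma(\pi)$. So $\sigma(\pi)$ is solvable, although it maps onto $\G$.

Thus $\sigma$ is an embedding of $\G$. Since $\G$ has no free splitting relative to its cusp groups, after a conjugation it takes values in $\G_1$, and so do the conjugators. On $\G_1$ the two retractions induce the same orientation character. Take rational homology twisted by it, relative to the groups $A_c$, or $\wh A_c$, of the cusps. As $A_c$ is a retract of $\wh A_c$, Mayer--Vietoris shows that $H_d(\G_1)$ is generated by $H_d(\G)=\Q$ and by the $H_d(\wh A_c)$ for the cones $c$ which are not cusps. Both retractions kill the latter, because these $A_c$ are virtually cyclic. So they agree on $H_d(\G_1)$, and $\theta=\pr_2\sigma$ has degree $\pm1$.

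The induced proper map of $\HH^d/\G$ factors through $\HH^d/\theta(\G)$, so $\theta$ is onto. Since $\G$ is Hopfian, $\theta$ is an automorphism. It maps cusp groups into cusp groups, hence onto them, as they are maximal abelian.
\end{proof}

Valid models are targets, with any cones of group $\Z^2$ as peripheral subgroups. For a hyperbolic piece, theorem \ref{pieces} now follows from propositions \ref{succeed} and \ref{iso}. The estimate (b) is lemma \ref{bcp}(a). It is applied to the closed path $agb\bar g'$ when $a$ and $b$ lie in different cones of $X$, and to $g$ and $g'$ separately otherwise.

\section{\bf The case of a Seifert piece}

\subsection{Fibred models}
A {\it fibred model} is a valid model with the following additional data:
\begin{itemize}
\item a homomorphism $\varepsilon$ from its groupoid to $\{\pm1\}$;
\item for each cone, a torsion-free elementary extension $\wt A_c$ of $A_c$ by $\langle h\rangle\simeq\Z$, with action $\varepsilon$, and lifts of the constants;
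\item an integer $n_T$ for each triangle $T$ which is a relator or a word $e\,\bar e\,1$, equal to $0$ on $1\,1\,1$.
\end{itemize}
Its group $G$ is presented like $\G$, with these changes. Labels are taken in $\wt A_c$. A loop $h$ is added at each vertex; a letter $\ell$ conjugates it to $h^{\varepsilon(\ell)}$, and it is identified with $(x,h^{\pm1},x)_c$, the signs being dictated by $\varepsilon$. The relation $T=1$ becomes $T=h^{n_T}$.

Let $D$ be a diagram, and $w$ a lift of its boundary word. Lift the interior labels in any way. Each face, and each interior edge read back and forth, gives a power of $h$. The signed sum $n(D)$ of the exponents does not depend on the interior lifts, and $w=h^{n(D)}$ in $G$. We require:
\begin{itemize}
\item[(T4)] $n(D)=n(D')$ for diagrams of area $\le K$ with the same boundary.
\end{itemize}
For fixed shapes this says that an affine function vanishes on the solutions of a linear system, so it is decided by (L).

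Under (T4) the element $h$ has infinite order. Indeed a relation $h^n=1$ gives a diagram with boundary $1\,1\,1$ and $n(D)=n$. The replacements of lemma \ref{area} preserve $n(D)$ and bring the area down to at most $6\rho$. Then (T4) gives $n=0$. So $G$ is an extension of $\G$ by $\Z$. Fibred models are targets, with any groups $\wt A_c\simeq\Z^2$ as peripheral subgroups.

\subsection{Solving the three problems}
When computing a taut form we keep track of the exponent of $h$. In (\ref{tripod}) it receives a contribution from the diagram and one from cancelling $q\bar q$. The latter is computed along the rules of $q$. This solves the word problem.

For the 2-cosets problem, solve it in $\G$, lift, and correct by a power of $h$. Unless $c=c'$ and $g\in\wt A_c$, the other solutions are the $(ah^n,h^{-\varepsilon(g)n}b)$. For boundary parallelism, an element outside $\langle h\rangle$ has at most one conjugate in $\wt A_c$, by malnormality, and it is found in $\G$. The conjugates of $h^n$ are read from $\varepsilon$.

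For conjugacy, first conjugate in $\G$, so that $v\in u\langle h\rangle$. Then lift generators of the centralizer of the image of $u$. Together with $h$ they act on $u\langle h\rangle\simeq\Z$ by maps $n\mapsto\pm n+n_0$, which the word problem determines. It remains to see whether $u$ and $v$ lie in one orbit, which takes a greatest common divisor. These procedures succeed whenever those for $\G$ do.

\subsection{Lifting the homomorphism}
Let $\varphi:\pi\to\G$ be given by proposition \ref{iso}, and let $\wt w_g$ be a small lift of the compressed word for $\varphi(g)$. The extension $\pi$ of $\G$ is described by a fibred model, in which each generator is $g=\wt w_gh^{m_g}$. The groups $\wt A_c$ have small descriptions, but the integers $n_T$ and $m_g$ may be too large.

Regard these integers as unknowns, subject to (T4) and to the relations of $\pi$. This is a small affine system. For the relations, this follows from \S 6.2. For (T4), each pair of shapes gives one equation: its linear part depends only on the shapes, and hence so does its constant term, since there is a solution.

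Each solution defines a fibred model $G$ and a lift $\wt\varphi:\pi\to G$ of $\varphi$. We have $\wt\varphi(h)=h^k$, where $k$ is an integral affine function of the solution, equal to 1 at the original one.

Suppose that the piece has boundary. Then $h$ generates the kernel of a small map $\Z^2\to A_c$ on a boundary subgroup, so $k=1$ is a small equation. Add it to the system. A small solution gives an isomorphism satisfying (a) of theorem \ref{pieces}. As $\G$ is virtually free, $G$ has a crossed homomorphism to $\Q$ which is non-zero on $h$, and by (L) it has a small one. Hence $w=h^n$ implies $|n|\le E\|w\|$, and (b) follows from the same estimate in $\G$.

Suppose that the piece is closed. Choose a small solution congruent to the original one modulo twice the lattice of homogeneous solutions. Then $k$ is odd, and $\wt\varphi$ is injective. Let $\wt\varphi(u)$ and $\wt\varphi(v)$ be conjugate. As $G=\langle h\rangle\wt\varphi(\pi)$, after conjugating $u$ in $\pi$ the conjugator is some $h^i$. If $u$ commutes with $h$, then $u=v$. Otherwise $v=h^lu$ with $kl=2i$. So $l$ is even and $v=h^{l/2}uh^{-l/2}$. Thus $\wt\varphi$ reflects conjugacy, and theorem \ref{pieces} is proved for Seifert pieces with hyperbolic base.

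\section{\bf Solutions in the remaining cases}

\subsection{Virtually nilpotent groups}
If a piece is an $I$-bundle over the torus or the Klein bottle, a boundary subgroup has index at most 2. The Reidemeister--Schreier process and (L) give a small isomorphism with the standard elementary group. We admit the latter as a target; the three problems in it are linear. This completes the proof of theorem \ref{pieces}.

The group of a closed manifold modelled on $\mathbb S^3$, $\mathbb E^3$ or $NIL$ has a normal subgroup of bounded index which is nilpotent of class at most 2. So it is covered by the next proposition, whose method is standard (cf. \cite{MMNV}).

\begin{prop}\label{nil}
Let $\pi$ be given by a finite presentation, with a homomorphism onto a group of bounded order, of kernel $H$. Then conjugacy of compressed words in $\pi/[H,[H,H]]$ is decided in polynomial time.
\end{prop}

\begin{proof}
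Rewrite the relators and the compressed words in Schreier generators of $H$, and evaluate them in the free nilpotent group of class 2. The coordinates are small. The normal closure of the relators meets the commutator subgroup in the group generated by their commutators with the generators, and by their products along a basis of the relations between their abelianized images. So we can compute by (L) in the quotient, where from now on $[H,H]$ is central in $H$.

Running over the cosets of $H$, it suffices to look for a conjugator $x\in H$. Modulo $[H,H]$ this is a linear system. If it has a solution, conjugate by it, so that $vu^{-1}\in[H,H]$. On the subgroup $\{x\in H:[x,u]\in[H,H]\}$ the map $x\mapsto[x,u]$ is a homomorphism, and we test whether $vu^{-1}$ lies in its image.
\end{proof}

\subsection{Manifolds modelled on $SOL$}
An incompressible torus cuts such a manifold into one or two $I$-bundles. By proposition \ref{cut} and \S 7.1, we get a small description of its group $G$ as an extension of $\Z$ or $D_\infty$ by $\Z^2$, and the edges are small compressed words. Every element is uniquely $z\,s^ny^i$. Here $z\in\Z^2$; the element $s$ lifts a generating translation, and acts on $\Z^2$ by a small Anosov matrix $A$; and $y$ lifts a reflection, with $i\in\{0,1\}$ ($i=0$ for a bundle).

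For a compressed word, $n$ and $i$ are computed in polynomial time. After rewriting in the subgroup $\Z^2\rtimes\langle s\rangle$, the vector $z$ is a sum of exponentially many terms $A^jz_0$, where $j$ and $z_0$ are computed in polynomial time from the index of the term.

\begin{prop}\label{sol}
{\rm(a)} Conjugacy of compressed words, with $G$ part of the input, is in {\rm CH}.

{\rm(b)} The compressed word problem in $G/p\Z^2$ is solved in time polynomial in the input and $\log p$. Given a small number of small compressed words, non-trivial in $G$, some exponential prime $p$ keeps them all non-trivial.
\end{prop}

\begin{proof}
(a) Let $v_*$ be the action of $v$ on $\Z^2$. Then $u$ and $v$ are conjugate if and only if
\begin{equation}\label{div}
gug^{-1}v^{-1}\in(1-v_*)\Z^2
\end{equation}
for some $g=s^ny^i$. We may take $|n|$ exponential. If the image of $u$ in $G/\Z^2$ has infinite order, multiply $g$ by a power of $u$. If it is a reflection, $n$ is determined by $i$ and the images of $u,v$. If $0\ne u\in\Z^2$, then $|n|$ is controlled by the logarithms of the norms of $u$ and $v$, because the product of the two eigen-coordinates of a non-zero integer vector is bounded below in terms of $A$.

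When $1-v_*$ is invertible, (\ref{div}) is a pair of divisibilities, by Cramer's rule. Otherwise $v_*^2=1$. Then a vector $z$ lies in $(1-v_*)\Z^2$ if and only if it does so modulo 2 and $v_*z=-z$. The entries of $A^j$ are binomial sums in the entries of $A$. Iterated sums, iterated products and division are in uniform $\mathrm{TC}^0$ (\cite{HAB}). So conjugacy is a uniform $\mathrm{TC}^0$ property of an exponentially long string whose bits are computed in polynomial time. Such a property is in CH (cf. \cite{ABKM}).

(b) Evaluate the rules modulo $p$, using repeated squaring for the powers of $A$. The coordinates of the non-zero vectors concerned have exponentially many digits, hence exponentially many prime factors in all.
\end{proof}

By \S 3.3, the whole problem would be coNP-complete if the problem in (a) were in coNP. This is what we cannot prove: in (\ref{div}) the divisor $\det(1-A^n)$ has exponentially many digits. A similar link between conjugacy and division occurs in the Baumslag group (\cite{DMW}).

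\section{\bf The lower bound}

Fix a torus bundle $M$ with Anosov monodromy $A$, so that $\pi_1(M)=\Z^2\rtimes\langle s\rangle$. Part (iii) of the main theorem follows from the two lemmas below.

\subsection{Encoding a formula}

\begin{lem}
Conjugacy of compressed words in $\pi_1(M)$ is coNP-hard.
\end{lem}

\begin{proof}
Let $\Phi$ be a formula in 3-conjunctive normal form, with $k$ variables. Let $p_1,\dots,p_k$ be the first primes, and $m$ their product. Following \cite{Pl}, an $m$-th root of unity $\zeta$ defines the assignment in which the $i$-th variable is true when $\zeta^{m/p_i}=1$. Every assignment arises. Attach $f_i(x)=\sum_{0\le j<p_i}x^{jm/p_i}$ to this variable, and $p_i-f_i$ to its negation. At $\zeta$ each takes the value $p_i$ if its literal is true, and 0 otherwise. Let $P$ be the product, over the clauses, of the sums of the polynomials of their literals. Let $Q$ be its remainder modulo $x^m-1$. Then $\Phi$ is unsatisfiable if and only if $Q=0$. The sum of the absolute values of the coefficients of $Q$ is at most $S=(6p_k)^{l}$, where $l$ is the number of clauses.

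Fix $0\ne a\in\Z^2$. Let $B=A^L$, with $L=O(\log S)$ even and so large that the larger eigenvalue $\beta$ of $B$ exceeds $C_AS^2$, for a large constant $C_A$ depending on $A$ and $a$. Put
$$u=s^{Lm},\qquad v=\big(P(B)a\big)\,s^{Lm}.$$
These are small compressed words, since multiplying a vector by $f_i(B)$ is taking a product of $p_i$ conjugates by powers of $s$. They are conjugate if and only if $P(B)a\in(B^m-1)\Z^2$, that is, if and only if $Q(B)a=(B^m-1)z$ for some $z\in\Z^2$.

This holds if $Q=0$. Conversely, the eigen-coordinates of such a $z$ satisfy $|z_+|\le2S|a_+|/\beta$ and $|z_-|\le2S|a_-|$. The product $|z_+z_-|$ is bounded below on non-zero integer vectors, so $z=0$. Then $Q(\beta)=0$, and $\beta>S$ forces $Q=0$.
\end{proof}

\subsection{Absorbing the compression in the triangulation}

\begin{lem}
Given two compressed words in $\pi_1(M)$, one can construct in polynomial time a triangulation of $M$ with closed edge paths representing them.
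\end{lem}

\begin{proof}
Fix a handlebody of genus 3 in $M$ whose handles generate $\pi_1(M)$. Extend it inside a ball by a row of trivial handles, one for each rule. We get a handlebody $H$ of genus $g$, with basis $x_1,\dots,x_g$. It is a subcomplex of a triangulation with $O(g)$ tetrahedra, in which the handles are identical blocks.

For each rule $Y_i=Y_jY_k$ in turn, replace the basis element $x_i$ by $x_ix_jx_k$, and treat the rules for letters likewise. In the final basis, $x_i$ represents $Y_i$ in $\pi_1(M)$. The change of basis is a product of $O(g^2)$ elementary Nielsen transformations, each involving two neighbouring handles. Each of these is induced by one of finitely many homeomorphisms of a pair of blocks, extended by the identity. So its mapping cylinder on $\partial H$ has an explicit triangulation with $O(g)$ tetrahedra, which is standard on both ends.

Stack these cylinders, and put the mirror image of the stack on top. The result is a triangulation of $\partial H\times I$ whose two ends are identified by the identity. Insert it in $M$ along $\partial H$. The manifold is unchanged, and the standard loops on the middle level represent the $Y_i$.
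\end{proof}

\end{document}
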